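# A short proof of elementary first-order model checking on bounded pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis proved that first-order model checking on graphs of bounded pathwidth has an elementary dependence on the formula. We give a short, self-contained proof, consisting of one greedy cut of the path decomposition, one Ehrenfeucht–Fraïssé game, and induction on the width. For pathwidth $p$, the algorithm runs in linear time and its dependence on the formula is a tower of exponentials of height $p+1$. This answers a question of Lampis. We also show that this height is optimal unless $\mathrm{FPT}=\mathrm{AW}[*]$.

## 1. Introduction

Let $\mathrm{tow}(0,x)=x$ and $\mathrm{tow}(h+1,x)=2^{\mathrm{tow}(h,x)}$.

### Known results

Frick and Grohe [6] showed that, unless $\mathrm{FPT}=\mathrm{AW}[*]$, first-order (FO) model checking on trees cannot be done in time $f(|\varphi|)\,n^{O(1)}$ with $f$ elementary. An elementary $f$ is possible for bounded degree [6] and for bounded tree-depth [8]. Lampis [11] proved that it is also possible for every fixed pathwidth $p$. We know of two proofs of his theorem.

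* **Lampis [11]** ranks the vertices using a bound for First-Fit colouring of interval graphs. He finds isomorphic stretches of the decomposition by two pigeonhole arguments, rewires them into identical rings, deletes one ring, and undoes the other rewirings. This is repeated until the algorithm for bounded degree applies. The resulting tower has height about $16p$, and he asks whether $p+O(1)$ is possible.
* **Gajarský, Pilipczuk, Sokołowski, Stamoulis and Toruńczyk [9]** prove a more general theorem, for classes of bounded elementary tree rank. They characterise these classes by a splitter game, deduce a collapse of the quantifier alternation hierarchy, and refine a model checking algorithm for classes of bounded expansion.

### What is new

Our main contribution is a much shorter proof of Lampis's theorem, which gives the following stronger form.

**Theorem 1.** *Let $p,q\ge1$. Given an $n$-vertex graph $G$ of pathwidth at most $p$ and an FO sentence $\varphi$ of quantifier rank at most $q$, one can decide whether $G\models\varphi$ in time*
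$$\mathrm{tow}\big(p+1,\;O(pq(p+q))\big)\cdot(n+|\varphi|).$$

The algorithm is brute-force evaluation, with each quantifier restricted to a small set of representative vertices. To find representatives, we cut the graph into a row of blocks that have smaller pathwidth once their boundary vertices are named. The type of a vertex then depends only on its type within its block, the types of a few nearby blocks, and the position of its block modulo a small number. Induction on the width bounds the number of possibilities.

The proof occupies Sections 2–5. It never rewires the graph, and it invokes no locality theorem, normal form or other model checking algorithm. Its only outside ingredient supplies the path decomposition, which is also the starting point in [11]: if $G$ has pathwidth at most $p$, a path decomposition of width at most $p$ can be found in time $2^{p^{O(1)}}n$ [2, 3].

Section 6, which is independent of the rest, shows that the height $p+1$ is exact.

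**Theorem 2.** *Fix $p\ge1$. Unless $\mathrm{FPT}=\mathrm{AW}[*]$, FO model checking on forests of pathwidth at most $p$ cannot be done in time $\mathrm{tow}(p,|\varphi|^{O(1)})\cdot n^{O(1)}$.*

### Ideas taken from elsewhere

Evaluation over representatives appears in Gajarský, Gorsky and Kreutzer [7]. Dreier, Mählmann and Siebertz [5] combine it with the fact that two distant, similar regions of one graph are interchangeable. Our Lemma 5 is a version of that fact, proved by the classical distance-halving strategy (see [12]). Alternating localisation with the removal of a few vertices is the scheme of [9, 10], and grouping layers by residue goes back to Baker [1]. Our observation is that a greedy sequence of disjoint bags provides all the structure these ideas need. Theorem 2 adapts the encodings of [6].

## 2. Types and representatives

Let $\bar a$ be a tuple of vertices of $G$. We also write $\bar a$ for its set of entries. The *atomic type* $\mathrm{tp}_0(G,\bar a)$ records the length of $\bar a$ and which of its entries are equal or adjacent. Put
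$$\mathrm{tp}_{m+1}(G,\bar a)=\Big(\mathrm{tp}_0(G,\bar a),\ \{\mathrm{tp}_m(G,\bar av):v\in V(G)\}\Big).$$
A formula of quantifier rank at most $m$ can be evaluated directly on the nested set $\mathrm{tp}_m(G,\bar a)$, by letting each quantifier range over the members of the current set.

In the *$m$-round game* on $(G,\bar a)$ and $(H,\bar b)$, each round consists of Spoiler extending one tuple by a vertex and Duplicator extending the other. Duplicator wins if the final tuples have the same atomic type. Unwinding the definition, she has a winning strategy exactly when $\mathrm{tp}_m(G,\bar a)=\mathrm{tp}_m(H,\bar b)$. In particular, equality of types of rank $m$ implies equality at all lower ranks.

Fix $q\ge1$ until the end of Section 5. A set $R\subseteq V(G)$ is *representative* for $(G,\bar a)$ if for every $u\in V(G)$ there is $v\in R$ with
$$\mathrm{tp}_{q-1}(G,\bar au)=\mathrm{tp}_{q-1}(G,\bar av).$$

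A *path decomposition* is a sequence of vertex sets $B_0,\dots,B_\ell$, called bags, such that each edge lies in a bag and each vertex lies in a nonempty interval of bags. Its *width* is the largest bag size minus one. We require $\ell\ge1$ and $B_0=B_\ell=\emptyset$.

A *$(p,k)$-instance of length $\ell$* is a pair $(G,\bar a)$, where $\bar a$ has length at most $k$, together with a path decomposition $B_0,\dots,B_\ell$ of $G-\bar a$ of width at most $p$.

Every graph we handle is an induced subgraph of the input graph, so an instance is stored as just its tuple and its bags. For now, an adjacency test counts as one step. All $O(\cdot)$ constants in Sections 2–5 are absolute.

**Lemma 3 (brute force).** *Let $M\ge2^{p+k+q}$. Suppose that on $(p,k+q)$-instances of length $\ell$ we can find a representative set of size at most $M$ in $M\ell$ steps. Then on $(p,k)$-instances of length $\ell$ we can compute $\mathrm{tp}_q(G,\bar a)$ in $M^{O(q)}\ell$ steps, as a canonical string of $M^{O(q)}$ bits.*

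*Proof.* Follow the recursive definition of $\mathrm{tp}_q$, but let $v$ range only over a representative set for the current tuple. This does not change the result. When $v$ is appended to the tuple, delete it from the bags. There are at most $1+M+\dots+M^q\le2M^q$ calls, each contributing an atomic type of $O((k+q)^2)$ bits. To make the string canonical, write each set in sorted order without repetitions. ∎

## 3. Cutting into blocks

Consider a $(p,k)$-instance $(G,\bar a)$ with $p\ge1$ and bags $B_0,\dots,B_\ell$. Put $t_0=0$. As long as $t_i<\ell$, let
$$t_{i+1}=\text{the least } t>t_i \text{ with } B_t\cap B_{t_i}=\emptyset .$$
Since $B_\ell$ is empty, this ends with $t_b=\ell$ for some $b$. Let $S_i=B_{t_i}$, and fix a tuple $\bar s_i$ listing $S_i$. For $0\le i<b$ define
$$V_i=\bigcup_{t_i\le t\le t_{i+1}}B_t,\qquad L_i=V_i\setminus S_{i+1},\qquad G_i=G[\bar a\cup V_i],\qquad \bar c_i=\bar a\,\bar s_i\,\bar s_{i+1}.$$
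We call $L_i$ a *layer* and $(G_i,\bar c_i)$ a *block*.

**Lemma 4 (cutting).**

*(a) The layers partition $V(G-\bar a)$. Every edge between different layers joins some $L_i$ to $S_{i+1}\subseteq L_{i+1}$.*

*(b) The blocks are $(p-1,\,k+2p+2)$-instances whose lengths sum to $\ell$.*

*Proof.* (a) A vertex of $V_i$ lies in a later $V_j$ exactly when it lies in $S_{i+1}$. So $x\in L_i$ exactly when $i$ is the last index with $x\in V_i$. We have $S_i\subseteq L_i$ because $S_i\cap S_{i+1}=\emptyset$. Every edge of $G-\bar a$ lies in a bag, hence in some $V_i=L_i\cup S_{i+1}$.

(b) The bags $B_t\setminus(S_i\cup S_{i+1})$ for $t_i\le t\le t_{i+1}$ form a path decomposition of $G_i-\bar c_i$, of length $t_{i+1}-t_i$. The first and last are empty. Each of the others has lost a vertex of $S_i$, by the choice of $t_{i+1}$. ∎

## 4. Swapping similar blocks

Let $r=2^q$. Put $\tau_h=\big(|S_h|,\mathrm{tp}_q(G_h,\bar c_h)\big)$ for $0\le h<b$, and let $\tau_h$ be a blank symbol for all other integers $h$. The *signature* of block $i$ is
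$$\big(\,i\bmod(2r+1);\ \ \tau_{i-r},\dots,\tau_{i+r}\,\big).$$

**Lemma 5 (swapping).** *Let blocks $i$ and $j$, possibly equal, have the same signature. If $u\in L_i$ and $v\in V(G_j)$ satisfy $\mathrm{tp}_{q-1}(G_i,\bar c_iu)=\mathrm{tp}_{q-1}(G_j,\bar c_jv)$, then*
$$\mathrm{tp}_{q-1}(G,\bar au)=\mathrm{tp}_{q-1}(G,\bar av).$$

*Proof.* As $i\equiv j\pmod{2r+1}$, the *windows* $[i-r,i+r]$ and $[j-r,j+r]$ are equal or disjoint. So there is an involution $\sigma$ of their union that exchanges $i+e$ and $j+e$ for all $|e|\le r$.

Define the *depth* of an index $h$, and of each vertex of $L_h$, as $\min(|h-i|,|h-j|)$. The map $\sigma$ preserves depth. By Lemma 4(a), the depths of adjacent vertices of $G-\bar a$ differ by at most one.

*Local games.* For each block $h$ in a window we have $\tau_h=\tau_{\sigma(h)}$. So Duplicator has a winning strategy in the $(q-1)$-round game on $(G_h,\bar c_h)$ and $(G_{\sigma(h)},\bar c_{\sigma(h)})$. Call this *game $h$*. In game $i$ we append $u$ and $v$ to the starting tuples. By hypothesis she still wins.

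Since $|S_h|=|S_{\sigma(h)}|$, game $h$ matches $\bar a$ with $\bar a$, $\bar s_h$ with $\bar s_{\sigma(h)}$, and $\bar s_{h+1}$ with $\bar s_{\sigma(h)+1}$. The layer $L_h$ consists of the vertices of $G_h$ outside $\bar a$ and $\bar s_{h+1}$. Hence in game $h$ she answers vertices of $L_h$ by vertices of $L_{\sigma(h)}$, and conversely. For the same reason, $v\in L_j$.

*The strategy.* Now play $q-1$ rounds with $(G,\bar au)$ on the left and $(G,\bar av)$ on the right. Duplicator copies moves in $\bar a$, so we may ignore them. She maintains an interval of depths, the *gap*, which is initially $\{1,\dots,2^q\}$. When Spoiler picks a vertex of depth $d$, she first shrinks the gap to its lower or upper half, choosing a half that does not contain $d$. Then she answers as follows.

* If $d$ is above the gap, she picks the same vertex. We call the resulting pair *outer*.
* If $d$ is below the gap, she answers according to game $h$, where Spoiler's vertex lies in $L_h$ if played on the left and in $L_{\sigma(h)}$ if played on the right. We call the resulting pair *inner*.

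We count $(u,v)$ as an inner pair, of depth $0$.

*Why it wins.* The two vertices of each pair have the same depth and the same neighbours in $\bar a$. At the end the gap is nonempty, all inner pairs lie below it, and all outer pairs lie above it. Take two pairs $(x,y)$ and $(x',y')$, with $x,x'$ on the left. We must show that $x,x'$ are equal, or adjacent, exactly when $y,y'$ are.

If both pairs are outer, this is trivial. If exactly one is outer, their depths differ by at least two, so on both sides the vertices are distinct and nonadjacent.

Suppose both are inner, with $x\in L_h$, $x'\in L_{h'}$ and $h\le h'$. Both depths are less than $r$. So if $h$ and $h'$ lie in different windows, then $|h'-h|\ge2$ and $|\sigma(h')-\sigma(h)|\ge2$. If they lie in the same window, then $\sigma(h')-\sigma(h)=h'-h$. This leaves three cases.

* If $h'\ge h+2$, then on both sides the vertices are distinct and nonadjacent.
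* If $h'=h$, both pairs belong to game $h$, which Duplicator wins.
* If $h'=h+1$, the vertices are distinct on both sides. By Lemma 4(a), $x$ and $x'$ are adjacent exactly when, for some $e$, the vertex $x$ is adjacent to the $e$-th entry of $\bar s_{h+1}$ and $x'$ equals that entry. The same holds for $y$, $y'$ and $\bar s_{\sigma(h)+1}$. Game $h$ preserves the adjacency condition, and game $h+1$ preserves the equality condition. ∎

## 5. The induction

For a sufficiently large absolute constant $c$, define
$$N(0,k)=2^{k+c},\qquad N(p,k)=2^{M^{cq}}\ \text{ where } M=N(p-1,\;k+2p+2+q).$$
By induction, $N(p,k)\ge2^{p+k}$.

**Proposition 6.** *On a $(p,k)$-instance of length $\ell$, a representative set of size at most $N(p,k)$ can be found in $N(p,k)\,\ell$ steps.*

*Proof.* We use induction on $p$, for all $k$ at once.

If $p=0$, then $G-\bar a$ has no edges. Two of its vertices with the same neighbours in $\bar a$ are exchanged by an automorphism fixing $\bar a$. So we output $\bar a$ and one vertex for each neighbourhood that occurs. This gives at most $k+2^k$ vertices in $O(2^k\ell)$ steps.

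If $p\ge1$, let $M$ be as in the definition of $N(p,k)$, and proceed as follows.

1. Cut the instance into blocks.
2. Compute $\mathrm{tp}_q(G_h,\bar c_h)$ for every block, using Lemma 4(b), the induction hypothesis and Lemma 3.
3. Choose one block for each signature that occurs.
4. For each chosen block $j$, find by induction a representative set $R_j$ for $(G_j,\bar c_j)$ of size at most $M$. Output $R=\bar a\cup\bigcup_jR_j$.

To see that $R$ is representative, take $u\notin\bar a$, say $u\in L_i$. Let $j$ be the chosen block with the signature of $i$. Since $\mathrm{tp}_q(G_i,\bar c_i)=\mathrm{tp}_q(G_j,\bar c_j)$, some $v\in V(G_j)$ has $\mathrm{tp}_{q-1}(G_j,\bar c_jv)=\mathrm{tp}_{q-1}(G_i,\bar c_iu)$. We may take $v\in R_j$. By Lemma 5, $v$ represents $u$ in $(G,\bar a)$.

By Lemma 3, and because $r\le M$, a signature has $M^{O(q)}$ bits. Hence $|R|\le k+M\cdot2^{M^{O(q)}}$. The lengths of the blocks sum to $\ell$, and step 3 can be done by inserting the signatures into a trie, so the procedure takes $M^{O(q)}\ell$ steps. The hidden constants do not depend on $c$, so both claimed bounds hold when $c$ is large enough. ∎

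**Proof of Theorem 1.** Compute a path decomposition of width at most $p$. Discarding each nonempty bag contained in its predecessor, and each empty bag except the two at the ends, we may assume that its length is at most $n+1$. This makes $G$ with the empty tuple a $(p,0)$-instance.

Order the vertices by their first bags. Each vertex has at most $p$ earlier neighbours, since they all lie in its first bag. Storing these lets us perform an adjacency test in time $O(p)$.

By Proposition 6 and Lemma 3, we can compute $\mathrm{tp}_q(G)$ and evaluate $\varphi$ on it in time $N(p,q)^{O(q)}(n+|\varphi|)$. For large $c$ this is at most $N(p,q)^{2cq}(n+|\varphi|)$. Since $2cq\le M^{cq}$, the recurrence gives
$$N(p,k)^{2cq}=2^{2cq\,M^{cq}}\le2^{M^{2cq}}.$$
Apply this $p$ times. With $K=q+\sum_{i=1}^p(2i+2+q)=O(p(p+q))$, we obtain
$$N(p,q)^{2cq}\le\mathrm{tow}\big(p,\,N(0,K)^{2cq}\big)=\mathrm{tow}\big(p+1,\;2cq(K+c)\big).\qquad∎$$

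The formalism of [11] also allows vertex constants in $\varphi$. To handle them, start with the tuple of those constants in place of the empty tuple. This adds at most $|\varphi|$ to $K$.

## 6. The height is optimal

**Proof of Theorem 2.** FO model checking on arbitrary graphs, parameterised by $|\varphi|$, is $\mathrm{AW}[*]$-complete [4]. We show that an algorithm as in the statement would make it fixed-parameter tractable. Constants may now depend on $p$.

Let $H$ be an $n$-vertex graph and $\varphi$ a sentence. Let $s$ be least with $\mathrm{tow}(p+1,s)\ge n$. We may assume that $n$ is large enough that $s\ge2$. Then
$$\mathrm{tow}(p,s)\le\mathrm{tow}(p,2^{s-1})=\mathrm{tow}(p+1,s-1)<n.\tag{1}$$

*Codes.* A *$1$-code* is a path $z_0,\dots,z_{2^s-1}$ rooted at $z_0$, in which $z_t$ is labelled with $t\bmod3$ and with an arbitrary bit. An *$(h+1)$-code* consists of a new root joined to the roots of a set of pairwise non-isomorphic $h$-codes. The root of an $h$-code also carries the label $P_h$. Up to isomorphism there are $\mathrm{tow}(h+1,s)$ different $h$-codes. By (1), a $p$-code has at most $n^p$ vertices.

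Assign distinct $p$-codes to the vertices of $H$. In polynomial time, build a labelled forest $F$ as follows. For each vertex of $H$, take a copy of its code. For each edge of $H$, take fresh copies of the codes of its two ends and join their roots.

*Comparing codes.* The residues modulo $3$ define the successor relation $z_t\mapsto z_{t+1}$ without quantifiers. Let $\delta_i(x,x',y,y')$ say that, for some $0\le d\le2^i$, taking $d$ successor steps leads from $x$ to $x'$ and from $y$ to $y'$. Then $\delta_0$ is quantifier-free, and $\delta_{i+1}$ is
$$\exists x''y''\ \forall\bar w\ \Big[\big(\bar w=(x,x'',y,y'')\ \vee\ \bar w=(x'',x',y'',y')\big)\to\delta_i(\bar w)\Big].$$

Let $\mathrm{eq}_1(x,y)$ say that $x'$ and $y'$ carry the same bit whenever $\delta_s(x,x',y,y')$ holds. Let $\mathrm{eq}_{h+1}(x,y)$ say that every $P_h$-neighbour of $x$ is $\mathrm{eq}_h$-related to some $P_h$-neighbour of $y$, and vice versa. On roots of $h$-codes, $\mathrm{eq}_h$ expresses isomorphism of the codes. The formula $\mathrm{eq}_p$ has length $s^{O(1)}$.

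In $\varphi$, restrict all quantifiers to $P_p$, replace $x=y$ by $\mathrm{eq}_p(x,y)$, and replace the adjacency atom $x\sim y$ by
$$\exists x',y'\in P_p\ \big(\mathrm{eq}_p(x,x')\wedge\mathrm{eq}_p(y,y')\wedge x'\sim y'\big).$$
The resulting sentence holds in $F$ exactly when $H\models\varphi$.

*Removing labels.* Number the constantly many combinations of labels $2,3,\dots$, and attach to each vertex the corresponding number of new leaves. The old vertices are now those of degree at least two, and their labels are definable by formulas of constant size. We obtain an unlabelled forest $F'$ and a sentence $\psi$ of length $(s|\varphi|)^{O(1)}$ such that $F'\models\psi$ exactly when $H\models\varphi$.

*Pathwidth.* Let $h\ge1$. If deleting a path $Q$ from a tree leaves components of pathwidth at most $h-1$, then the tree has pathwidth at most $h$. Indeed, walk along $Q$, add the current vertex to all bags of the components attached to it, and insert a bag for each edge of $Q$.

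Take $Q$ to be the whole path for a $1$-code, and the root for a higher code. By induction, an $h$-code with its new leaves has pathwidth at most $h$. For two $p$-codes with joined roots, the two paths $Q$ form a single path, so the same bound holds. Thus $F'$ has pathwidth at most $p$.

*Running time.* The assumed algorithm decides whether $F'\models\psi$ in time $\mathrm{tow}\big(p,(s|\varphi|)^C\big)\cdot n^{O(1)}$ for some constant $C$. If $(s|\varphi|)^C\le2^{s-1}$, the tower is less than $n$ by (1). Otherwise $s$, and hence the tower, is bounded by a computable function of $|\varphi|$. In both cases we decide $H\models\varphi$ in fixed-parameter time. ∎
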